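\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{table}{section}
\numberwithin{equation}{section}

\newcommand{\A}{\mathrm{A}}     \newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\bbF}{\mathbb{F}}   \newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}}     \newcommand{\G}{\mathrm{G}}
\newcommand{\GL}{\mathrm{GL}}   \newcommand{\GU}{\mathrm{GU}}
\newcommand{\N}{\mathrm{N}}     \newcommand{\Pa}{\mathrm{P}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\PSL}{\mathrm{PSL}} \newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PSU}{\mathrm{PSU}} \newcommand{\Q}{\mathrm{Q}}
\newcommand{\SL}{\mathrm{SL}}   \newcommand{\SO}{\mathrm{SO}}
\newcommand{\Soc}{\mathrm{Soc}} \newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}   \newcommand{\Sy}{\mathrm{S}}
\newcommand{\Tr}{\mathrm{Tr}}   \newcommand{\W}{\mathrm{W}}

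\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Factorizations of orthogonal groups in odd dimension]
{A direct proof of the classification of factorizations of orthogonal groups in odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Wang and Xia determined the factorizations with two nonsolvable factors of the almost
simple groups with socle $\Omega_{2m+1}(q)$. We deduce their theorem directly from the maximal
factorizations and Hering's theorem, with no computer calculation.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite almost simple group with socle $L$. A \emph{factorization} of $G$ is an
equation $G=HK$ in which $H$ and $K$ are subgroups that do not contain $L$.
Wielandt~\cite{Wielandt} asked for a list of all such factorizations. We consider the following
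part of his question.

\begin{problem}\label{Prb}
Find the factorizations with two nonsolvable factors when $L=\Omega_{2m+1}(q)$.
\end{problem}

Wielandt's question was answered for exceptional groups of Lie type by Hering, Liebeck and
Saxl~\cite{HLS}, and for maximal $H$ and $K$ by Liebeck, Praeger and Saxl~\cite{LPS90}. Solvable
factors are treated in~\cite{BL,LX}, and factors with several nonsolvable composition factors
in~\cite{LX19}. Problem~\ref{Prb} was solved by Li, Wang and Xia~\cite{LWX}, and the answer is
now part of the general classification~\cite{GLWX}. The proof in~\cite{LWX} begins with a
separately established list of the possible solvable residuals $H^{(\infty)}$ and
$K^{(\infty)}$. It also draws on companion papers about linear and unitary groups, and settles
$\Omega_7(3)$ in \textsc{Magma}. The method of~\cite{GLWX} is a recursion through the
factorizations, with arbitrary factors, of smaller almost simple groups. The proof given here
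needs none of this.

Following~\cite{LWX}, we say that $H$ \emph{tightly contains} $X$ if $X\leqslant H$ and
$X^{(\infty)}=H^{(\infty)}$. The same phrase is applied to pairs of groups componentwise.

\begin{theorem}[Li--Wang--Xia]\label{ThmMain}
Let $q$ be odd, let $m\geqslant3$, and let $L=\Omega_{2m+1}(q)\leqslant G\leqslant\Aut(L)$. For
nonsolvable subgroups $H$ and $K$ of $G$, neither containing $L$, the following are equivalent.
\begin{enumerate}[{\rm(a)}]
\item $G=HK$.
\item $G/L=(HL/L)(KL/L)$, and one of $(H,K)$ and $(K,H)$ tightly contains $(X^\alpha,Y^\alpha)$,
where $\alpha\in\Aut(L)$ and $(X,Y)$ is a pair in Table~$\ref{TabMain}$.
\end{enumerate}
\end{theorem}

\begin{remark}
We comment on how to read the table.
\begin{enumerate}[{\rm(I)}]
\item The lemmas in the last column specify the embeddings and prove that $L=XY$. Conjugating $X$
and $Y$ separately in $L$ gives nothing new: if $x,y\in L$ and $xy^{-1}=hk$ with $h\in X$ and
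$k\in Y$, then $(X^x,Y^y)=(X^{ky},Y^{ky})$.
\item The table of~\cite{LWX} prints ${}^2\G_2(3^f)'$ in Row~3, which is too small when $f=1$.
The lemma to which that entry refers, \cite[Lemma~4.8]{LWX}, has ${}^2\G_2(3^f)$, as we do.
\item In Row~9, the table of~\cite{LWX} has $\A_8$, while \cite[Lemma~5.7]{LWX} has $\Sy_8$.
Lemma~\ref{LemSym} shows that $\A_8$ is correct.
\end{enumerate}
\end{remark}

\begin{table}[htbp]
\caption{The pairs $(X,Y)$}\label{TabMain}
\small
\begin{tabular}{|l|l|l|l|l|}
\hline
Row & $L$ & $X$ & $Y$ & Lemma\\
\hline
1 & $\Omega_{2m+1}(q)$ & $(q^{m(m-1)/2}.q^m){:}\SL_a(q^b)$ ($m=ab$), & $\Omega_{2m}^-(q)$ & \ref{LemPm}\\
  & & $(q^{m(m-1)/2}.q^m){:}\Sp_a(q^b)$ ($m=ab$) & & \\
\hline
2 & $\Omega_7(q)$ & $\Omega_6^\pm(q)$, $\Omega_5(q)$, $q^5{:}\Omega_5(q)$, $q^4{:}\Omega_4^-(q)$ & $\G_2(q)$ & \ref{LemG2}, \ref{LemForty}\\
\hline
3 & $\Omega_7(3^f)$ & $\SU_3(3^f)$, ${}^2\G_2(3^f)$ ($f$ odd) & $\Omega_6^+(3^f)$ & \ref{LemJordan}, \ref{LemRee}\\
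4 & $\Omega_7(3^f)$ & $\SL_3(3^f)$ & $\Omega_6^-(3^f)$ & \ref{LemJordan}\\
5 & $\Omega_{13}(3^f)$ & $\PSp_6(3^f)$ & $\Omega_{12}^-(3^f)$ & \ref{LemJordan}\\
6 & $\Omega_{25}(3^f)$ & $\F_4(3^f)$ & $\Omega_{24}^-(3^f)$ & \ref{LemJordan}\\
\hline
7 & $\Omega_7(3)$ & $3^4{:}\Sy_5$, $3^5{:}2^4{:}\A_5$, $3^4{:}\A_6$ & $\G_2(3)$ & \ref{LemForty}\\
8 & $\Omega_7(3)$ & $3^3{:}\SL_3(3)$, $\Omega_6^+(3)$, $\G_2(3)$ & $\A_9$, $\Sp_6(2)$ & \ref{LemSym}\\
9 & $\Omega_7(3)$ & $2^6{:}\A_7$, $\A_8$, $\A_9$, $2.\PSL_3(4)$, $\Sp_6(2)$ & $3^{3+3}{:}\SL_3(3)$ & \ref{LemSym}, \ref{LemL34}\\
10 & $\Omega_9(3)$ & $3^{6+4}{:}2.\Sy_5$, $3^{6+4}{:}8.\A_5$, $3^{6+4}{:}2^{1+4}.\A_5$ & $\Omega_8^-(3)$ & \ref{LemPm}\\
11 & $\Omega_{13}(3)$ & $3^{15+6}{:}\SL_2(13)$ & $\Omega_{12}^-(3)$ & \ref{LemPm}\\
\hline
\end{tabular}
\end{table}

Three observations shorten the proof. First, the unipotent radicals are controlled by affine
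actions: a factor containing too little of the radical has either a fixed point or an abelian
Sylow subgroup with short orbits (Lemmas~\ref{LemRadical} and~\ref{LemP1}). Second, the groups
$\SL_3$, $\SU_3$, $\PSp_6$ and $\F_4$ in Rows~3--6 come from a single construction
(Lemma~\ref{LemJordan}). Third, the degrees that occur for $\Omega_7(3)$ are $14\cdot27$,
$40\cdot27$ and $1120$, and a Sylow $3$-subgroup lets us treat the factor $27$ separately
(Section~\ref{SecSporadic}).

The general plan of descending from a maximal factorization and applying Hering's theorem is that
of~\cite{LPS10,GGP,LWX}. The orbits of $\F_4(q)$ on points were found in~\cite{CC}, and the
factorizations of algebraic groups behind Rows~2--6 appear in~\cite{LSS}. The results that we
quote, including some data from the Atlases~\cite{Atlas,JLPW}, are stated in the next two
sections or where they are used. None is taken from~\cite{LWX} or~\cite{GLWX}.

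\section{Preliminaries}

Throughout, $q=p^f$ with $p$ an odd prime, and $n_p$ is the $p$-part of an integer $n$.
\emph{Points} and \emph{lines} are subspaces of dimension $1$ and $2$. Part~(c) of the first
lemma is from~\cite[Lemma~2]{LPS96}.

\begin{lemma}\label{LemBasic}
Let $H$ and $K$ be subgroups of a finite group $G$, and let $L$ be normal in $G$.
\begin{enumerate}[{\rm(a)}]
\item If $L\subseteq HK$, then $G=HK$ exactly when $G/L=(HL/L)(KL/L)$.
\item If $G=HK$ and $H\leqslant A\leqslant G$, then $A=H(A\cap K)$.
\item Let $G=HK$, and put $G^*=HL\cap KL$, $H^*=H\cap G^*$ and $K^*=K\cap G^*$. Then
$G^*=H^*K^*=H^*L=K^*L$.
\item If $G$ is transitive of degree $n$, then $n_p$ divides the length of each orbit of a Sylow
$p$-subgroup of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we have $HK=HLK$. Part (b) and the last two equalities in (c) are Dedekind's law. If
$hk\in G^*$ with $h\in H$ and $k\in K$, then $h\in KL$ and $k\in HL$, so $G^*=H^*K^*$. For (d),
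if $P$ is a Sylow $p$-subgroup and $\omega$ is a point, then $|P_\omega|$ divides
$|G_\omega|_p=|P|/n_p$.
\end{proof}

As in~\cite{LPS90}, $\Pa_k$ and $\N_k$ denote stabilizers of totally singular and of nondegenerate
$k$-spaces. A superscript gives the type of the space, or of its orthogonal complement if $k$ is
odd. The next theorem is extracted from~\cite[Theorem~A]{LPS90}, with $\PSU_4(q)$, $\PSL_4(q)$
and $\PSp_4(q)$ written as orthogonal groups.

\begin{theorem}[Liebeck--Praeger--Saxl]\label{ThmLPS}
Let $G$ be almost simple with socle $L$ in the first column of Table~$\ref{TabMax}$. If $G=AB$ is
a factorization with $A$ and $B$ maximal, then $A\cap L$ and $B\cap L$, in some order, appear in
one row of that table. The pairs in the fourth and fifth rows factorize $\Omega_7(3)$ itself, for
a suitable class of $\G_2(3)$ where that group occurs. Also $\POm_6^-(3)=\PSL_3(4)\,\Pa_2$.
\end{theorem}

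\begin{table}[htbp]
\caption{Maximal factorizations, $q$ odd}\label{TabMax}
\small
\begin{tabular}{|l|l|l|l|}
\hline
$L$ & $A\cap L$ & $B\cap L$ & Conditions\\
\hline
$\Omega_{2m+1}(q)$, $m\geqslant3$ & $\Pa_m$ & $\N_1^-$ & \\
 & $\PSp_6(q).a$ ($a\leqslant2$), $\F_4(q)$ & $\N_1^-$ & $p=3$; $m=6$, $12$ resp.\\
 & $\Pa_1$, $\N_1^\pm$, $\N_2^\pm$ & $\G_2(q)$ & $m=3$\\
 & $\Sy_9$, $\Sp_6(2)$ & $\G_2(3)$, $\N_1^+$, $\Pa_3$ & $m=q=3$\\
 & $2^6{:}\A_7$ & $\Pa_3$ & $m=q=3$\\
\hline
$\POm_{2m}^-(q)$, $m\geqslant3$ & type $\GU_m(q)$ & $\Pa_1$, $\N_1$ & $m$ odd\\
 & $\PSL_3(4)$ & $\Pa_1$, $\Pa_2$, $\N_1$ & $m=q=3$\\
\hline
$\POm_6^+(q)$ & $\N_1$, $\N_2^-$ & $\Pa_3$, type $\GL_3(q)$ & \\
\hline
$\Omega_5(q)$ & $\N_1^-$ & $\Pa_2$ & \\
 & $2^4{:}\A_5$ & $\Pa_1$, $\Pa_2$ & $q=3$\\
\hline
$\PSp_6(q)$ & $\PSL_2(q^3).3$, $\PSL_2(13)$ ($q=3$) & $\Pa_1$ & \\
\hline
\end{tabular}
\end{table}

It follows that for \emph{any} factorization $G=HK$ of these groups, $H\cap L$ and $K\cap L$ lie
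in a pair of groups from Table~\ref{TabMax}. Indeed, in Lemma~\ref{LemBasic}(c) no proper
subgroup of $G^*$ containing $H^*$ or $K^*$ contains $L$.

\begin{theorem}[Hering--Liebeck--Saxl \cite{HLS}]\label{ThmHLS}
Let $G=HK$ be a factorization of an almost simple group with socle $L=\G_2(q)$ or $\F_4(q)$,
where $q$ is odd. Then $L=\G_2(q)$ and $p=3$. One of $H\cap L$ and $K\cap L$ is $\SL_3(q)$ or
$\SL_3(q).2$, and the other is $\SU_3(q)$, $\SU_3(q).2$ or, with $f$ odd, ${}^2\G_2(q)$. If $p=3$
and $f$ is odd, a factorization $\G_2(q)={}^2\G_2(q)\,\SL_3(q)$ exists.
\end{theorem}

\begin{theorem}[Hering {\cite{Hering}; see \cite[Appendix~1]{Liebeck}}]\label{ThmHering}
Let $n\geqslant3$ and $q$ be odd, and let $J\leqslant\Gamma\mathrm{L}_n(q)$ be nonsolvable and
transitive on points. Then $J^{(\infty)}$ is one of the following:
\begin{enumerate}[{\rm(a)}]
\item $\SL_a(q^b)$ or $\Sp_a(q^b)$, where $n=ab$ and $a\geqslant2$;
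\item $2^{1+4}.\A_5$ (with $J\leqslant2^{1+4}.\Sy_5$) or $\SL_2(5)<\SL_2(9)$, where $(n,q)=(4,3)$;
\item $\SL_2(13)$, where $(n,q)=(6,3)$.
\end{enumerate}
All these groups except $\SL_2(5)$ are transitive on nonzero vectors.
\end{theorem}

\begin{theorem}[see \cite{JP}]\label{ThmH1}
For $q$ odd, the first cohomology group of the natural module is zero for $\SL_a(q)$, and for
$\Omega_5(q)$ with $q>3$. For $\Omega_5(3)$ it has order $3$.
\end{theorem}

The exceptional group $\SL_2(5)$ will arise twice, and the following well-known facts cover both
occurrences.

\begin{lemma}\label{LemSL25}
Let $S=\SL_2(5)<\SL_2(9)$, and let $N$ be its normalizer in $\GL_4(3)$. Then
$N\leqslant\SL_4(3)$. For groups between $S$ and $N$, transitivity on points is equivalent to
transitivity on nonzero vectors, and the minimal transitive ones are a group $8.\A_5$ and two
groups $2.\Sy_5$. Each of the latter preserves a symplectic form up to sign, and $8.\A_5$ does not.
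\end{lemma}

\begin{proof}
The normalizer of $\A_5$ in $\PGaL_2(9)$ is $\Sy_5<\mathrm{P}\Sigma\mathrm{L}_2(9)$. Hence
$N=\langle S,\zeta,\sigma\rangle$, where $\zeta\in\bbF_9$ is a scalar of order $8$ and
$\sigma\in\Sigma\mathrm{L}_2(9)$ satisfies $\sigma^2\in S$ and $\zeta^\sigma=-\zeta^{-1}$. These
elements have determinant $1$ over $\bbF_3$, and $N/S$ is dihedral of order $8$. The two kinds of
transitivity agree because $-1\in S$.

Stabilizers in $S$ of nonzero vectors are $3$-groups, so $S$ has two orbits of length $40$ on
them. As $S$ has no element of order $8$, the scalar $\zeta$ interchanges these orbits. So the
elements of $N/S$ that interchange them are $\zeta^{\pm1}$ and two noncentral involutions, and
these generate the stated groups. The $S$-invariant bilinear forms are the alternating forms
$\Tr(\lambda\det)$ with $\lambda\in\bbF_9$. On this $2$-dimensional $\bbF_3$-space an involution
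has an eigenvector, and $\zeta$ has none.
\end{proof}

\section{Notation}

Let $L=\Omega(V)$, where $V$ has dimension $2m+1\geqslant7$ over $\bbF_q$, quadratic form $Q$ and
polar form $\beta$. The group $\Aut(L)$ is $\SO(V)$ extended by field automorphisms, and acts
semilinearly on $V$. A nonsingular vector or point is called \emph{plus} or \emph{minus} according
to the type of its orthogonal complement, and $v$ denotes a minus vector, so that
$L_v=\Omega_{2m}^-(q)$. A nondegenerate hyperplane contains some but not all points of each type.
Hence
\begin{equation}\label{EqnFix}
\text{a group fixing a nonsingular point is intransitive on the points of each type.}
\end{equation}
For singular $a$ and $b\in a^\perp$, the Siegel transformation $\rho_{a,b}\in L$ is the map
\[
x\mapsto x+\beta(x,a)b-\beta(x,b)a-Q(b)\beta(x,a)a.
\]

Let $U$ be a totally singular $m$-space. The unipotent radical $R=q^{m(m-1)/2}.q^m$ of $L_U$ is
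generated by the $\rho_{a,b}$ with $a\in U$ and $b\in U^\perp$. Its kernel on $U^\perp$ is
$R'=\Phi(R)$, and $R/R'\cong U$. Let $T=\SL_m(q)$ be the derived group of a Levi complement. It
acts on $V/U^\perp$ and on $U$ as on the natural module and its dual. The vectors in
$U^\perp\setminus U$ are plus vectors.

Now let $m=3$. For a singular vector $e$, choose a complement $V_5$ to $\langle e\rangle$ in
$e^\perp$ and identify it with $e^\perp/\langle e\rangle$. Then $L_e=D{:}\Omega(V_5)$, where
$D=\{\rho_{e,b}\mid b\in V_5\}$ is also identified with $V_5$. A decomposition
$V_5=V_4\perp\langle u\rangle$ with $V_4$ of minus type gives a corresponding decomposition
$D=E\times F$, and
\[
L_{e,u}=E{:}\Omega(V_4)=q^4{:}\Omega_4^-(q).
\]
The Klein correspondence identifies the totally singular lines of $V_5$ with the points of a
symplectic $4$-space, and $\Omega(V_4)$ with the field extension subgroup $\PSL_2(q^2)$ of
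$\PSp_4(q)$.

A subgroup $Y=\G_2(q)$ of $L$ has index $q^3(q^4-1)/2$. We use the following standard facts; see
\cite[\S4.3]{Wilson} and~\cite{Kleidman}. Here $\SL_3^+=\SL_3$ and $\SL_3^-=\SU_3$.
\begin{enumerate}[{\rm(G1)}]
\item $Y$ is transitive on the vectors of each nonzero norm. If $u$ has type $\varepsilon$, then
$Y_u=\SL_3^\varepsilon(q)$, and $u^\perp$ is the sum of its natural module and the dual
($\varepsilon=+$) or its natural unitary module ($\varepsilon=-$).
\item $Y\cap D$ is a totally singular line $\ell$ of $V_5$. The group $Y_e$ induces
$q^{1+2}{:}\SL_2(q)$ on $V_5$, and this contains all $p$-elements of $\Omega(V_5)_\ell$.
\item If $p=3$, then $Y$ has two classes of subgroups $\SL_3^\varepsilon(q)$ for each
$\varepsilon$, interchanged by a graph automorphism. One consists of vector stabilizers. For the
other, $V$ is the nontrivial composition factor of the adjoint module. If also $f$ is odd, then
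$Y$ has one class of subgroups ${}^2\G_2(q)$.
\end{enumerate}

Finally let $m=q=3$, and refer to~\cite{Atlas}. There are $378$ plus points, $1080$ cosets of
$\G_2(3)$ and $1120$ totally singular $3$-spaces. We have $L_U=R{:}T$ and
$L_{\langle e\rangle}/D\cong\SO_5(3)$. The subgroup $\Sy_9$ acts on $V$ as on the heart of its
permutation module, twisted by the sign. The subgroup $\Sp_6(2)$ is the derived Weyl group
$\W(\E_7)'$, acting on the root lattice modulo $3$. The natural subgroups $\A_8$ of these two
groups both act as on the deleted permutation module, so they are conjugate in $\SO(V)$. The groups
$\G_2(3)$, $\Sy_9$ and $\Sp_6(2)$ are self-normalizing in $\SO(V)$.

\section{Infinite families of $(X,Y)$ in Table~\ref{TabMain}}\label{SecInfinite}

Our first lemma gives Row~1. By Theorem~\ref{ThmHering} and Lemma~\ref{LemSL25} it also gives
Rows~10 and~11, where $2.\Sy_5$ and $8.\A_5$ mean the transitive groups of Lemma~\ref{LemSL25}.

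\begin{lemma}\label{LemPm}
If $S\leqslant T$ is transitive on the nonzero vectors of $V/U^\perp$, then $L=(R{:}S)L_v$.
\end{lemma}

\begin{proof}
No vector of norm $Q(v)$ lies in $U^\perp$. So it suffices to map $x$ to $y$ by an element of $R$
whenever $x$ and $y$ have this norm and $y-x\in U^\perp$. Put $b=y-x$, and take $a\in U$ with
$\beta(x,a)=1$. Since $\beta(x,b)+Q(b)=Q(y)-Q(x)=0$, the element $\rho_{a,b}$ maps $x$ to $y$.
\end{proof}

Next comes Row~2, apart from one further embedding of $\Omega_5(3)$ given in Lemma~\ref{LemForty}.

\begin{lemma}\label{LemG2}
Let $m=3$ and $Y=\G_2(q)$. Let $u$ and $u'$ be orthogonal nonsingular vectors, and let $e$ be a
singular vector in $v^\perp$. Then $L=XY$ for each of the groups
\[
X=L_u=\Omega_6^\pm(q),\quad L_{u,u'}=\Omega_5(q),\quad L_{e,v}=q^4{:}\Omega_4^-(q),\quad
L_e=q^5{:}\Omega_5(q).
\]
\end{lemma}

\begin{proof}
By (G1), $Y$ is transitive on $u^L$, the group $Y_u$ is transitive on the vectors of norm $Q(u')$
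in $u^\perp$, and $Y_v=\SU_3(q)$ is transitive on the nonzero singular vectors in $v^\perp$. This
proves the first three cases. The fourth group contains the third.
\end{proof}

The remaining two lemmas of this section give Rows~3--6.

\begin{lemma}\label{LemJordan}
Let $p=3$, and let $X=\SL_3(q)$, $\SU_3(q)$, $\PSp_6(q)$ or $\F_4(q)$ act on its irreducible
orthogonal module $V$ of dimension $7$, $7$, $13$ or $25$, respectively. Let $u$ be a plus vector
if $X=\SU_3(q)$, and a minus vector otherwise. Then $L=XL_u$.
\end{lemma}

\begin{proof}
Let $C$ be, respectively, the composition algebra $\bbF_q\oplus\bbF_q$, $\bbF_{q^2}$,
$\mathrm{M}_2(\bbF_q)$ or the octonions. Then $X$ acts on the Jordan algebra of Hermitian
$3\times3$ matrices over $C$. As $p=3$, the identity has trace zero, and $V$ is the space of
matrices of trace zero modulo scalars, with $Q(x)=\frac12\Tr(x^2)$. We have
$V=\langle\mathrm{diag}(1,-1,0)\rangle\perp C^3$, where the displayed vector has norm $1$ and $C^3$
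has minus type exactly when $C=\bbF_{q^2}$. So in each case $c=Q(u)$ is a nonsquare.

A matrix $x$ with trace $0$ and $Q(x)=c$ has characteristic polynomial $t^3-ct-\det x$. Adding a
scalar $a$ to $x$ adds $a^3-ca$ to $\det x$. The map $a\mapsto a^3-ca$ is additive with trivial
kernel, so it is a bijection of $\bbF_q$. Hence each vector of norm $c$ in $V$ is represented by a
matrix with characteristic polynomial $t^3-ct$.

Over the algebraic closure, these matrices are the elements $\sqrt{c}\,(e_1-e_2)$, where
$(e_1,e_2,e_3)$ is a uniquely determined frame of orthogonal primitive idempotents. The algebraic
group $\SL_3$, $\Sp_6$ or $\F_4$ is transitive on frames, and the stabilizer of a frame is a
maximal torus, $(\SL_2)^3$ or $\mathrm{Spin}_8$; see~\cite[Chapter~IX]{Jacobson} for $\F_4$. This
stabilizer is connected. By the Lang--Steinberg theorem~\cite[Theorem~21.11]{MT}, $X$ is
transitive on those of the matrices that are defined over $\bbF_q$, and hence on $u^L$.
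\end{proof}

\begin{lemma}\label{LemRee}
Let $m=p=3$ with $f$ odd, let $X={}^2\G_2(q)<\G_2(q)$, and let $u$ be a plus vector. Then $L=XL_u$.
\end{lemma}

\begin{proof}
Put $Y=\G_2(q)$. By Theorem~\ref{ThmHLS} and (G3), $Y=X\,\SL_3(q)$ for both classes of
$\SL_3(q)$. Thus $L=YL_u=XY_uL_u=XL_u$.
\end{proof}

\section{Sporadic cases of $(X,Y)$ in Table~\ref{TabMain}}\label{SecSporadic}

In this section $m=q=3$. Call a subgroup of $L_{\langle e\rangle}$ \emph{line-transitive} if it is
transitive on the $40$ totally singular lines of $V_5$. By the Klein correspondence,
Theorem~\ref{ThmHering} and Lemma~\ref{LemSL25}, a Levi complement $\SO_5(3)$ has line-transitive
subgroups $2^4{:}\A_5$, $\Omega(V_4)=\A_6$ and $\Sy_5$. The last of these is the image of a
transitive $2.\Sy_5$, and its derived group lies in some $\Omega(V_4)$.

Let $X_0=\W(\E_6)'<\W(\E_7)'$, so that $X_0\cong\Omega_5(3)$. The $\E_6$ lattice has
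determinant~$3$, so its image in $V$ is a degenerate hyperplane $e^\perp$. Hence $X_0$ fixes $e$
and is a complement to $D$ in $L_e$. As $X_0$ is transitive on the roots of $\E_6$, we have
$[V,X_0]=e^\perp$. Therefore $X_0$ is not conjugate to $\Omega(V_5)$.

\begin{lemma}\label{LemForty}
Let $Y=\G_2(3)$. If $X\leqslant L_{\langle e\rangle}$ is line-transitive and $27$ divides
$|X:X\cap Y|$, then $L=XY$. This applies to
\begin{enumerate}[{\rm(a)}]
\item $X=E{:}\Sy_5$, $D{:}2^4{:}\A_5$ or $E{:}\A_6$, with the line-transitive complements above;
\item $X=X_0$, when $Y$ is in a class for which $L=\W(\E_7)'\,Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $X\cap Y$ fixes the line $\ell$ of (G2). So $|X:X\cap Y|$ is divisible by $40$, and hence
by $1080=|L:Y|$. In (a), $X$ has a normal subgroup $E$ or $D$. Its intersection with $Y$ has index
$27$ in it, because $\ell\cap V_4$ is a point. In (b), $X_0$ has index $56$ in $\W(\E_7)'$ and so
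contains a Sylow $3$-subgroup of it. Now apply Lemma~\ref{LemBasic}(d).
\end{proof}

This gives Row~7 and completes Row~2. The next two lemmas give Rows~8 and~9.

\begin{lemma}\label{LemSym}
Let $A=\Sy_9$ or $\Sp_6(2)$, and let $u\in U^\perp\setminus U$.
\begin{enumerate}[{\rm(a)}]
\item If $Y=\G_2(3)$ is in a class for which $L=AY$, then $L=A'Y$.
\item $L=XL_U$ for $X=2^6{:}\A_7$, $\A_8$, $\A_9$ and $\Sp_6(2)$.
\item $L=A'L_{u,U}=A'L_u$, where $L_{u,U}=3^3{:}\SL_3(3)$ and $L_u=\Omega_6^+(3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The involutions of $L$ with a $4$-dimensional $(-1)$-eigenspace form a single class, which meets
both $Y$ and $T$. It contains the odd permutation $t=(1\,2)(3\,4)(5\,6)\in\Sy_8<\Sy_9$. So $t$
fixes a coset of $Y$ and a totally singular $3$-space. Now a subgroup of index $2$ in a transitive
group is transitive if some element outside it has a fixed point. This proves (a).

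For (b), Theorem~\ref{ThmLPS} leaves only $\A_8$ and $\A_9$ to consider. The group $\Sy_9$ is
transitive on the $1120$ totally singular $3$-spaces. The stabilizer of one of them contains a
Sylow $3$-subgroup of $\Sy_9$, and so is transitive on the nine letters. Hence $\Sy_8$ is
transitive on the $3$-spaces, and the element $t$ shows that $\A_8$ is too.

For (c), let $P$ be a Sylow $3$-subgroup of $A'$ that fixes $U$; one exists by (b). Since $A$ is
transitive on the $378$ plus points, every $P$-orbit on them has length divisible by $27$. So $P$
is transitive on the $27$ plus points in $U^\perp$. As $L_U$ acts trivially on $U^\perp/U$, this
gives $L_U=PL_{u,U}$. Thus $L=A'L_U=A'L_{u,U}$.
\end{proof}

\begin{lemma}\label{LemL34}
Let $X=2.\PSL_3(4)$ be the preimage in $L_v$ of a subgroup $\PSL_3(4)$ of $\POm_6^-(3)$. Then $X$
is perfect and $L=XL_U$.
\end{lemma}

\begin{proof}
The group $\PSL_3(4)$ has no faithful $6$-dimensional module over $\bbF_3$, since it has a
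subgroup $2^4$ whose $15$ nontrivial characters are conjugate under the normalizer. So $X$ is
perfect. By Theorem~\ref{ThmLPS}, $X$ is transitive on the $280$ totally singular lines of
$v^\perp$. Let $I=U\cap v^\perp$, and let $\Pi$ be the anisotropic space
$(I^\perp\cap v^\perp)/I$. The four totally singular $3$-spaces containing $I$ correspond to the
vectors of norm $-Q(v)$ in $\Pi$, which $\SO(\Pi)\cong4$ permutes regularly. We must show that
$X_I$ induces all of $\SO(\Pi)$.

Suppose not. The central involution of $X$ induces $-1$ on $\Pi$. So the kernel of $X_I$ on $\Pi$
is isomorphic to a subgroup of index $280$ in $\PSL_3(4)$, and is therefore $P{:}\Q_8$ with
$P=3^2$ irreducible under $\Q_8$~\cite{Atlas}. The group $\Q_8$ is faithful on $I$, and hence
absolutely irreducible. So $P$ lies in the unipotent radical $3^{1+4}$ of the stabilizer of $I$ in
$L_v$. The central quotient of this radical is $I\otimes\Pi$, and $P$ maps onto an irreducible
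$\Q_8$-submodule, which must be $I\otimes b$ for some nonzero $b\in\Pi$. If $x,y$ is a basis of
$I$, then $\rho_{x,b}$ and $\rho_{y,b}$ do not commute, because $\beta(b,b)\neq0$. But $P$ is
abelian, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{ThmMain}}

We have shown that $L=XY$ for every pair in Table~\ref{TabMain}, so (b) implies (a) by
Lemma~\ref{LemBasic}(a). Conversely, let $G=HK$. The condition on $G/L$ is clear. Passing to the
groups of Lemma~\ref{LemBasic}(c) changes neither $H^{(\infty)}$ nor $K^{(\infty)}$, so we may
assume that $G=HL=KL$. Then \emph{every} choice of maximal subgroups $A\geqslant H$ and
$B\geqslant K$ of $G$ appears in the first five rows of Table~\ref{TabMax}, in some order. Write
$M=H^{(\infty)}$.

We need two lemmas on subgroups before going through those rows.

\begin{lemma}\label{LemRadical}
Let $J\leqslant G_U$, and suppose that $J^{(\infty)}$ induces on $V/U^\perp$ a group $S$ listed in
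Theorem~$\ref{ThmHering}$. Then either $J^{(\infty)}=R{:}S$, or $J$ fixes a plus point.
\end{lemma}

\begin{proof}
The group $S$ is irreducible over $\bbF_p$ on $R/R'\cong U$. So if $J\cap R\nleqslant R'$, then
$(J\cap R)\Phi(R)=R$. This gives $R\leqslant J$ and $J^{(\infty)}=R{:}S$.

Now let $J\cap R\leqslant R'$, and take $d\in U^\perp\setminus U$. Then $J^{(\infty)}$ acts on the
affine space $d+U$ through $S$. We have $\mathrm{H}^1(S,U)=0$: either $-1\in S$, or
$S=\SL_a(q^b)$ and Theorem~\ref{ThmH1} applies. So $J^{(\infty)}$ fixes a vector of $d+U$. This
plus vector spans the fixed space of $J^{(\infty)}$ on $U^\perp$, which is $J$-invariant.
\end{proof}

\begin{lemma}\label{LemAtlas}
Let $m=q=3$, let $A=\Sy_9$ or $\Sp_6(2)$, and let $J\leqslant A$ be irreducible on $V$ with
$A'\nleqslant J$. Then $135$ does not divide $|J|$. If $189$ divides $|J|$, then
$J^{(\infty)}=\PSL_2(8)$ or $\PSU_3(3)$. If $35$ divides $|J|$, then $J^{(\infty)}=\A_8$.
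\end{lemma}

\begin{proof}
We read off from~\cite{Atlas} the maximal subgroups of $A'$ that can contain $J\cap A'$. For $135$
they are $(3\times\A_6){:}2$, $\Sy_3\times\Sy_6$ and $\W(\E_6)$. The first two would give $J$ a
nontrivial normal $3$-subgroup, and the third is reducible. For $189$ they are $\PGaL_2(8)$ and
$\PSU_3(3){:}2$, whose socles have no proper subgroup of order divisible by $63$. For $35$ they
are $\Sy_7$, $\A_8$ and $\Sy_8$, and then $J^{(\infty)}$ is a natural $\A_7$ or $\A_8$. As
$\dim V$ is prime, Clifford's theorem shows that $J^{(\infty)}$ is irreducible. This excludes
$\A_7$, which fixes a nonzero vector.
\end{proof}

We begin with the first two rows of Table~\ref{TabMax}.

\begin{lemma}\label{LemMinus}
Suppose that $B=G_{\langle v\rangle}$ and $A\cap L\neq\G_2(q)$. Then $(H,K)$ or $(K,H)$ tightly
contains a pair in Row~$1$, $5$, $6$, $9$, $10$ or~$11$ of Table~$\ref{TabMain}$.
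\end{lemma}

\begin{proof}
The group $B=(A\cap B)K$ induces on $v^\perp$ an almost simple group with socle $\POm_{2m}^-(q)$.
If the image of $K$ contains this socle, then $K^{(\infty)}=L_v$.

First let $A=G_U$. Then $A\cap B$ fixes $U\cap v^\perp$, so $K$ is transitive on the totally
singular $(m-1)$-spaces of $v^\perp$. By Theorem~\ref{ThmLPS}, either $K^{(\infty)}=L_v$, or
$m=q=3$ and the image of $K$ meets the socle in a subgroup of $\PSL_3(4)$. That subgroup has order
divisible by $35$, so it is all of $\PSL_3(4)$, and $K^{(\infty)}$ is the group of
Lemma~\ref{LemL34}. The group $H$ is transitive on the minus points, and so on the points of
$V/U^\perp$. By Lemma~\ref{LemRadical} and~\eqref{EqnFix}, $M=R{:}S$ with $S$ as in
Theorem~\ref{ThmHering}. If $S=\SL_2(5)$, then Lemma~\ref{LemSL25} shows that $H$ contains
$R{:}8.\A_5$ or $R{:}2.\Sy_5$ as in Row~10. Otherwise $(M,K^{(\infty)})$ is, in some order, a pair
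in Row~1, 9, 10 or~11.

Now let $\Soc(A)=\PSp_6(q)$ or $\F_4(q)$. Then $m$ is even, so Theorem~\ref{ThmLPS} allows no
factorization with socle $\POm_{2m}^-(q)$. Since $|A|<|\POm_{2m}^-(q)|$, we get
$K^{(\infty)}=L_v$. Also $A=H(A\cap B)$, and $B$ does not contain the irreducible group $\Soc(A)$.
Suppose that $H$ does not contain it either. By Theorems~\ref{ThmLPS} and~\ref{ThmHLS},
$\Soc(A)=\PSp_6(q)$, and $H\cap\Soc(A)$ lies in $\Pa_1$, $\PSL_2(q^3).3$ or $\PSL_2(13)$. But
$|G:B|=q^6(q^6-1)/2$ divides $|H|$, which divides $2f|H\cap\Soc(A)|$. A primitive prime divisor of
$p^{6f}-1$ excludes $\Pa_1$. The other two groups have $3$-part at most $3q^3$, and $3fq^3<q^6$.
So $M=\Soc(A)$, as in Row~5 or~6.
\end{proof}

In the next three lemmas, $m=3$ and $B\cap L=Y=\G_2(q)$. Thus $H$ is transitive on the
$q^3(q^4-1)/2$ cosets of $B$, which we identify with the cosets of $Y$ in $L$. If $q=3$, then
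$G=BL=L$. Let $r$ be a primitive prime divisor of $p^{4f}-1$. Since $r\equiv1\pmod{4f}$, it divides
$|H\cap L|$ but not $|B|$.

\begin{lemma}\label{LemP1}
If $H$ fixes a singular point $\langle e\rangle$, then $H$ tightly contains a group $X$ such that
$(X,Y)$ is in Row~$2$ or~$7$ of Table~$\ref{TabMain}$.
\end{lemma}

\begin{proof}
Use bars for the induced groups on the points of $V_5$. We have
$G_{\langle e\rangle}=HB_{\langle e\rangle}$, and $B_{\langle e\rangle}$ fixes the line $\ell$ of
(G2). So $H$ is transitive on the totally singular lines of $V_5$. By the Klein correspondence and
Theorem~\ref{ThmHering}, $\overline{M}$ is $\Omega(V_5)$ or $\Omega(V_4)$, or else $q=3$ and
$\overline{M}$ is $2^4{:}\A_5$ or $\A_5<\Omega(V_4)$. In the last two cases
$|\overline{H}|_3=3$, so $|H\cap D|\geqslant9$.

Suppose that $\overline{M}=\Omega(V_5)$ or $2^4{:}\A_5$. Then $D$ is irreducible over $\bbF_p$. If
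$H\cap D\neq1$, then $M=D{:}\overline{M}$, as in Row~2 or~7. Otherwise $M$ is a complement to $D$
in $L_e$. By Theorem~\ref{ThmH1}, either $M$ is conjugate to $\Omega(V_5)$, as in
Lemma~\ref{LemG2}, or $q=3$ and $M$ lies in one of two further $D$-classes of complements. The
element of $\SO(V)$ that is $1$ on $V_5$ and $-1$ on $V_5^\perp$ inverts $D$, so it interchanges
these two classes. Thus in the latter case $M$ is conjugate to $X_0$. Here $|H:M|\leqslant2$, so
$27$ divides $|M:M\cap Y|$, and $L=MY$ by Lemma~\ref{LemForty}. The corresponding conjugate of
$\W(\E_7)'$ contains $M$, so $(M,Y)$ is a pair of Lemma~\ref{LemForty}(b).

Now suppose that $\overline{M}\leqslant\Omega(V_4)$. Then $M$ centralizes $F$, and is irreducible
over $\bbF_p$ on $E$ because $r$ divides $|\overline{M}|$. Since
$DM=F\times(E{:}\overline{M})$, we have $M\leqslant E{:}\overline{M}$. If $H\cap D\nleqslant F$,
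then $E=[H\cap D,M]\leqslant M$, and so $M=E{:}\overline{M}$. For $\overline{M}=\Omega(V_4)$ this
is Row~2. For $\overline{M}=\A_5$, Lemma~\ref{LemSL25} gives a line-transitive
$\Sy_5\leqslant\overline{H}$. Its preimage in $H$ lies in $E{:}(F{:}\Sy_5)$, and contains $M$ with
index $2$ or $6$. By Sylow's theorem, $H$ contains an $F$-conjugate of $E{:}\Sy_5$, as in Row~7.

It remains to exclude the case $H\cap D\leqslant F$, in which $\overline{M}=\Omega(V_4)$. Here
$M\cong\PSL_2(q^2)$, and $H\cap DM=(H\cap F)\times M$ has index prime to $p$ in $H\cap L$. So a
Sylow $p$-subgroup $P$ of $H\cap L$ is abelian. Conjugating in $H$, we may assume that $P$ fixes
$\ell$, and then $P\leqslant DY_e$ by (G2). The $DY_e$-orbit of the coset $Y$ is the affine space
$V_5/\ell$, on which $D$ acts by translations and $Y_e$ acts linearly. Put
$\langle z\rangle=\ell\cap V_4$. Then $\overline{P}=\{\rho_{z,a}\mid a\in z^\perp\cap V_4\}$, so
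each $g\in P$ acts on $V_5/\ell$ as
\[
x\mapsto x+\beta(x,z)a_g+b_g,
\]
where $a_g$ runs through the whole of the $2$-dimensional space $\Pi=(z^\perp\cap V_5)/\ell$. The
equation $gh=hg$ reads
\[
\beta(b_g,z)a_h=\beta(b_h,z)a_g.
\]
Choosing $a_h\notin\langle a_g\rangle$ gives $b_g\in\Pi$. So $P$ preserves $\Pi$, and has an orbit
of length at most $q^2$. However, $|H:H\cap L|$ divides $2f$, so Lemma~\ref{LemBasic}(d) shows
that every $P$-orbit has length at least $q^3/f_p>q^2$. This is a contradiction.
\end{proof}

\begin{lemma}\label{LemNoP1}
If $H$ fixes no singular point, then either $M=\Omega(V_1)$ for a nondegenerate subspace $V_1$ of
dimension $5$ or $6$, or $q=3$ and $M=\A_9$ or $\Sp_6(2)$. So $M$ and $Y$ form a pair in Row~$2$
or~$8$ of Table~$\ref{TabMain}$.
\end{lemma}

\begin{proof}
If $H$ is irreducible, then $q=3$ and $A=\Sy_9$ or $\Sp_6(2)$. As $135$ divides $|H|$,
Lemma~\ref{LemAtlas} gives $M=A'$, and Lemma~\ref{LemSym}(a) applies.

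Let $H$ be reducible. The stabilizers of totally singular $2$- and $3$-spaces and of nondegenerate
$3$-spaces are maximal in $G$~\cite[Table~8.39]{BHR}, and are not paired with $\G_2(q)$ in
Table~\ref{TabMax}. So every $H$-invariant subspace is nondegenerate, and none has dimension $3$.
It follows that $V$ has an irreducible summand $V_1$ of dimension $5$ or $6$.

Let $L_1=\POm(V_1)$, and let $H_1$ be the normal subgroup of $H$ that induces elements of $L_1$.
Its index divides $8f$, and its kernel on the points of $V_1$ has order prime to $pr$. So its image
in $L_1$ has order divisible by $r$, and by $27$ if $q=3$. An element of order $r$ has an
irreducible constituent of dimension $4$, so $H_1$ is irreducible on $V_1$ by Clifford's theorem.
But each subgroup listed for $L_1$ in Table~\ref{TabMax} is reducible, or has order prime to $r$,
or has $q=3$ and order not divisible by $27$. Now $G_{V_1}=HB_{V_1}$, and the image of $B_{V_1}$
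does not contain $L_1$, since $r$ does not divide $|B|$. Hence the image of $H$ contains $L_1$, and
$M=\Omega(V_1)$.
\end{proof}

If $K\geqslant Y$, then $K^{(\infty)}=Y$ and the last two lemmas give the required pair. Otherwise
we use the next lemma.

\begin{lemma}\label{LemSmallK}
If $Y\nleqslant K$, then $(K,H)$ tightly contains a pair in Row~$3$ or~$4$ of
Table~$\ref{TabMain}$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{ThmHLS} to $B=(H\cap B)K$. Then $p=3$, and $M$ contains $\SL_3(q)$, $\SU_3(q)$
or ${}^2\G_2(q)'$. So $|M|$ is divisible by a primitive prime divisor of $p^{3f}-1$ or $p^{6f}-1$,
and does not divide $|L_e|$. If $q=3$, then $|K|_3=3^3$ and so $|H|_3\geqslant3^6$, which excludes
$\A_9$ and $\Sp_6(2)$. By Lemmas~\ref{LemP1} and~\ref{LemNoP1}, $M=L_u$ for a nonsingular vector
$u$, say of type $\varepsilon$.

Now $H\cap Y\geqslant Y_u=\SL_3^\varepsilon(q)$. By Theorem~\ref{ThmHLS}, either $\varepsilon=+$
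and $K\cap Y={}^2\G_2(q)$, as in Lemma~\ref{LemRee}, or $K^{(\infty)}=\SL_3^{-\varepsilon}(q)$.
Since $K$ is transitive on the points of type $\varepsilon$, it fixes no nonsingular point,
by~\eqref{EqnFix}. So in the second case $K^{(\infty)}$ is not a vector stabilizer in $Y$, and by
(G3) it is the group of Lemma~\ref{LemJordan}.
\end{proof}

We may now assume that no choice of $A$ and $B$ involves $\G_2(q)$ or $\N_1^-$. Interchanging $H$
and $K$ if necessary, we are left with the following case.

\begin{lemma}\label{LemLast}
Suppose that $m=q=3$, that $A\cap L=\Sy_9$, $\Sp_6(2)$ or $2^6{:}\A_7$, and that $B=\N_1^+$ or
$\Pa_3$. Suppose also that $H$ fixes no minus point and lies in no subgroup $\G_2(3)$. Then $M$ and
$K^{(\infty)}$ form a pair in Row~$8$ or~$9$ of Table~$\ref{TabMain}$.
\end{lemma}

\begin{proof}
As $7$ divides $|G:B|$, the group $H$ has an element of order $7$. The only proper nonzero
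subspaces fixed by this element are a minus point and its orthogonal complement. So $H$ is
irreducible. Since $\dim V$ is prime, $M$ is absolutely irreducible.

Suppose first that $K$ fixes a plus point $\langle u\rangle$, and take $B=G_{\langle u\rangle}$.
Then $A=\Sy_9$ or $\Sp_6(2)$, so $G=L$, and $378$ divides $|H|$. By Lemma~\ref{LemAtlas}, $M$ is
$A'$, $\PSL_2(8)$ or $\PSU_3(3)$. Each of the last two groups has a unique irreducible module of
dimension $7$ in characteristic $3$~\cite{JLPW}, and its full automorphism group is an irreducible
subgroup of $\G_2(3)$~\cite{Atlas}. In those cases the normalizer of $M$ in $\SO(V)$, which embeds
in $\Aut(M)$, would lie in a subgroup $\G_2(3)$. So $M=A'$. Now $|L:A|$ divides $|K|$, so
$3^5\cdot13$ divides $|K\cap L_u|$. A proper subgroup of $L_u\cong\PSL_4(3)$ of order divisible by
$13$ lies in some $L_{u,U}=3^3{:}\SL_3(3)$~\cite{Atlas}, and the proper subgroups of $\SL_3(3)$
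are solvable. Hence $K^{(\infty)}=L_u$ or $L_{u,U}$, as in Row~8.

Suppose finally that $K$ fixes no plus point. Then $B=G_U$, and the nonsolvable group
$K^{(\infty)}$ induces $\SL_3(3)$ on $V/U^\perp$. By Lemma~\ref{LemRadical},
$K^{(\infty)}=R{:}T=L_U$. Also $1120=2^5\cdot35$ divides $|H|$. If $A=\Sy_9$ or $\Sp_6(2)$, then
$M=A'$ or $\A_8$ by Lemma~\ref{LemAtlas}. Otherwise $H\leqslant2^6{:}\Sy_7$. Its image in $\Sy_7$
has order divisible by $35$, and so contains $\A_7$. Since $2^5$ does not divide $|\Sy_7|$, the
group $H$ meets the irreducible $\A_7$-module $2^6$ nontrivially. Hence $M=2^6{:}\A_7$. All these
cases are in Row~9.
\end{proof}

Every row of Table~\ref{TabMax} for $\Omega_{2m+1}(q)$ has now been treated, and
Theorem~\ref{ThmMain} follows.\qed

\end{document}
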